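\documentclass{article}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\vo}{\mathfrak{o}}
\newcommand{\vp}{\mathfrak{p}}
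\newcommand{\vl}{\mathfrak{l}}
\newcommand{\vm}{\mathfrak{m}}
\newcommand{\vd}{\mathfrak{d}}
\newcommand{\vN}{\mathfrak{N}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\ve}{\varepsilon}

\title{Root Numbers of Newforms in Congruence Classes Modulo Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how the bias of root numbers is distributed among mod $2$ congruence classes. Consider self-dual cohomological cusp forms on $\PGL_{2n}$ over a totally real field, of any fixed weight and non-square conductor. We prove that exactly half of the forms with a given mod $2$ Galois representation of large image have root number $+1$. For $n\geq 2$ and square-free conductor, the bias in any irreducible class has a non-negative main term in the weight aspect, coming from even orthogonal groups. For Hilbert newforms we compute the bias in every class as a count of ring class characters. The method is a Lefschetz formula localized at a mod $2$ Hecke ideal.
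\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bias Phenomenon and Congruences}

Iwaniec--Luo--Sarnak \cite{ILS} showed that the two root numbers occur asymptotically equally often among newforms of square-free level. Martin \cite{Ma1,Ma3} found that $+1$ is favoured, by an amount expressed in class numbers. Cubic levels were treated by Pi--Qi \cite{PQ} over $\Q$ and by Luo--Pi--Wu \cite{LPW} over totally real fields. In higher rank, Ibukiyama \cite{Ib} counted paramodular forms of prime level with each sign, and Dalal--Gerbelli-Gauthier \cite{DG} proved asymptotic equidistribution on $\GL_{2n}$ as the weight grows, using the endoscopic classification.

These results measure the bias of a whole family. We ask which forms are responsible for it. It turns out that the signs cancel exactly inside each mod $2$ congruence class, apart from classes of a special kind. On $\GL_2$ the special classes are those of CM theta series, and the class numbers in the known formulas count these theta series.

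The closest earlier work is Martin's \cite{Ma2}. For square-free level on $\GL_2$, he showed that if Atkin--Lehner sign patterns are perfectly equidistributed in the whole space, then every newform is congruent mod $2$ to a form with any given pattern. In \cite{Ma3} he asked whether this extends to other levels. Le Hung--Li \cite{LL} constructed such congruences in weight $2$ by level raising, and Kedlaya--Medvedovsky \cite{KM} studied the multiplicities of dihedral mod $2$ classes at prime level. Our results give exact counts, need no hypothesis on the whole space, and apply in every rank.

We write the bias as the Lefschetz number of a Fricke involution on a locally symmetric space of $\PGL_{2n}$. There are two main difficulties.
\begin{itemize}
\item A trace formula does not separate congruence classes. We separate them by Smith theory, whose compatibility with Hecke operators was exploited by Ash \cite{As} and Treumann--Venkatesh \cite{TV}. Smith theory usually gives congruences or inequalities, whereas we need an equality of integers, with arbitrary coefficients and for groups with torsion. Proposition \ref{LLF} provides it. Its shape is modelled on Brauer's second main theorem for finite groups.
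\item To find the direction of the bias we need the sign of an archimedean Lefschetz number, which is usually computed only up to sign (see \cite{BLS,CC}). We deduce it from Sun's non-vanishing theorem \cite{Su}.
\end{itemize}

\subsection{Congruence Classes}

Let $F$ be a totally real field of degree $d$ with ring of integers $\vo$, and fix an isomorphism $\C\simeq\bar\Q_2$. A \emph{weight} is a family $\vec a$ of odd integers $a_{v,1}>\dots>a_{v,n}>0$ for $v\mid\infty$. Let $D_a$ be the discrete series of $\GL_2(\R)$ of lowest weight $a+1$. Denote by $\mathcal A(\vec a,\vN)$ the set of self-dual cuspidal representations $\pi$ of $\PGL_{2n}(\A_F)$ of conductor $\vN$ with $\pi_v\simeq D_{a_{v,1}}\times\dots\times D_{a_{v,n}}$ for all $v\mid\infty$. For $n=1$ and $a_v=2k_v-1$ these are the Hilbert newforms of weight $2\vec k$ and level $\vN$.

Each $\pi$ has a $2$-adic Galois representation \cite{HLTT}. Its semisimplified reduction $\rb_\pi:\Gal(\bar F/F)\to\GL_{2n}(\bar\BF_2)$ is self-dual. For a continuous semisimple self-dual $\rb$ we put
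$$ B(\vec a,\vN;\rb):=\sum_{\pi\in\mathcal A(\vec a,\vN),\ \rb_\pi\simeq\rb}\ve\left(\tfrac12,\pi\right). $$

\subsection{Main Results}

\begin{theorem}\label{MainEq}
Let $n\geq1$, let $\vec a$ be any weight, and let $\rb$ be irreducible.

\noindent (1) Suppose that the image of $\rb$ has no subgroup of index $2$ and contains an element without eigenvalue $1$. Then for every ideal $\vN$ which is not a square,
$$ B(\vec a,\vN;\rb)=0. $$

\noindent (2) Suppose that some odd prime divides $\vN$ to an odd power, and that $B(\vec a,\vN;\rb)\neq0$. Then there is a quadratic extension $E/F$, whose odd ramified primes are exactly those of odd exponent in $\vN$, such that $\rb(g)$ has eigenvalue $1$ for every $g\notin\Gal(\bar F/E)$.
\end{theorem}

Part (1) applies when the image is $\mathrm{Sp}_{2n}(\BF_q)$ and $(n,q)\neq(1,2),(2,2)$. Every form in such a class is then congruent to a form of the same weight and conductor with the opposite root number. The property in (2) is characteristic of the non-identity component of $\mathrm O_{2n}$, which in characteristic $2$ is a subgroup of $\mathrm{Sp}_{2n}$.

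\begin{corollary}\label{Patterns}
Let $n=1$ and let $\rb$ be irreducible and not dihedral. Let $\vp_1,\dots,\vp_t$ be the primes of odd exponent in $\vN$. Among the $\pi\in\mathcal A(\vec a,\vN)$ with $\rb_\pi\simeq\rb$, each of the $2^t$ patterns of local root numbers at the $\vp_i$ occurs equally often.
\end{corollary}

Our second result finds the source and the sign of the bias in higher rank. Put
$$ \Delta(\vec a):=\prod_{v\mid\infty}\ \prod_{1\leq i<j\leq n}\frac{a_{v,i}^2-a_{v,j}^2}{(2n+1-2i)^2-(2n+1-2j)^2}. $$

\begin{theorem}\label{MainOrth}
Let $n\geq2$. Fix a non-square $\vN$, an irreducible $\rb$ and $c>0$. There is a rational number $\mu(\vN,\rb)$ such that, for weights with all $a_{v,i}-a_{v,i+1}\geq c\,a_{v,1}$,
$$ B(\vec a,\vN;\rb)=\Delta(\vec a)\Big(\mu(\vN,\rb)+O\big(1/\min_v a_{v,1}\big)\Big). $$
If $\vN$ is square-free, then $\mu(\vN,\rb)\geq0$. It is the weighted sum \eqref{Mass} of the multiplicities of $\rb$ in the mod $2$ cohomology of orthogonal similitude groups in $2n$ variables, and it is positive if $\rb$ occurs for a totally definite one.
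\end{theorem}

For $n=1$ we compute every class exactly. Let $\mathcal R(\vN)$ be the set of isomorphism classes of $\vo$-orders $\vO$ in CM quadratic extensions $E/F$ such that the norms of the trace zero elements of $\vO$ generate $\vN$. Write $(\vO\otimes\Z_2)^\times=C\times P$, with $C$ finite of odd order and $P$ pro-$2$. Let $X(\vO)$ be the finite group of characters of $\A_{E,\fin}^\times/E^\times\A_{F,\fin}^\times$ which are trivial on $P$ and on $\vO_\vp^\times$ for all $\vp\nmid2$. For $\chi\in X(\vO)$, let $\rb_\chi$ be the semisimplified reduction of $\mathrm{Ind}_E^F\chi$. Extend each $v:F\to\C\simeq\bar\Q_2$ to $E\otimes\Q_2$ and define the integer
$$ m_{\vec k}(\vO,\chi):=\frac1{|C|}\sum_{s\in C}\chi(s)\prod_{v\mid\infty}\ \sum_{|j|<k_v}(-1)^{k_v-1-j}\,v(s/\bar s)^j. $$

\begin{theorem}\label{MainHilb}
Let $n=1$ and $a_v=2k_v-1$. Suppose that some odd prime divides $\vN$ to an odd power. Then for every $\rb$, reducible or not,
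$$ \sum_{\vd^2\mid\vN}B(\vec a,\vN\vd^{-2};\rb)=\frac12\sum_{\vO\in\mathcal R(\vN)}\ \sum_{\chi\in X(\vO),\ \rb_\chi\simeq\rb}m_{\vec k}(\vO,\chi)-\delta. $$
Here $\delta=|\Cl_+(F)/\Cl_+(F)^2|$ if all $k_v=1$, $\rb=1\oplus1$ and $\vN$ is a square in the narrow class group $\Cl_+(F)$. Otherwise $\delta=0$.
\end{theorem}

M\"obius inversion then gives $B(\vec a,\vN;\rb)$ itself. Over $\Q$, Martin's inequality holds one class at a time.

\begin{corollary}\label{MainQ}
Let $F=\Q$ and $k\geq1$, and let $N$ be neither a square nor twice a square. Among the newforms of weight $2k$ and level $N$, those of root number $-1$ admit an injection into those of root number $+1$ which preserves the mod $2$ Galois representation.
\end{corollary}

In \S\ref{Sq5} we show that this fails over $\Q(\sqrt5)$.

\begin{remark}
We do not treat square conductors. For $n\geq2$ we expect, but do not prove, that the representations in Theorem \ref{MainEq} (2) preserve a quadratic form.
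\end{remark}

\subsection{Notation and Convention}

Let $G=\PGL_{2n}$ and $\theta(g)=g^{-t}$, the inverse transpose. For an $F$-algebra $A$ put $G^+(A)=G(A)\rtimes\langle\theta\rangle$. We write $\A_\fin=\A^{(2)}\times F_{(2)}$ with $F_{(2)}=F\otimes\Q_2$, and $x_2$ for the component of $x$ above $2$. Let $D=G(F\otimes\R)/\mathrm{PO}(2n)^d$.

Let $K=K_0(\vN)\subset G(\hat\vo)$ consist of the matrices with last row $\equiv(0,\dots,0,*)$ modulo $\vN$. Put $J_\vp=\mathrm{diag}(1,\dots,1,\varpi_\vp^{m})$ for $\vp^m\parallel\vN$. The element $w_\vN:=J\theta$ is an involution normalizing $K$.

Let $V=\bigotimes_vV_v$ be the algebraic representation with infinitesimal character $(\pm a_{v,i}/2)$. It is self-dual. We let $\theta$ act on $V_v$ so that it fixes the highest weight vectors of the $\theta$-stable Borel subgroups. This is possible because these subgroups form a single $\mathrm O_{2n}(\C)$-orbit.

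Let $R$ be the ring of integers of a sufficiently large finite extension of $\Q_2$, with residue field $\kappa$, and let $e$ be the length of $R/2R$. If $s$ has odd order and acts on an $R$-module $M$ of finite length, its Brauer trace is $\tr(s|M)=\sum_\alpha\alpha\cdot\mathrm{length}(M^{s=\alpha})$.

Fix a finite set of primes containing those which divide $2\vN$ or ramify in $\rb$. The letter $\vl$ denotes a prime outside this set. The spherical Hecke algebra of $G(F_\vl)$ is generated by the usual operators $T_{\vl,i}$ for $0<i<2n$, and $\theta$ exchanges $T_{\vl,i}$ and $T_{\vl,2n-i}$. Let $\BT$ be the tensor product over $\vl$ of the $\theta$-invariant subalgebras, with coefficients in $R$. Let $\vm\subset\BT$ be the kernel of
$$ T_{\vl,i}\longmapsto\Tr\,\wedge^i\rb(\Frob_\vl). $$
This character of the full Hecke algebra is $\theta$-invariant at each $\vl$, so it is the only one above $\vm$. Hence $\pi$ survives localization at $\vm$ if and only if $\rb_\pi\simeq\rb$.

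\section{A Localized Lefschetz Formula}

Let $w\in G(\A_\fin)\theta$ be any element normalizing $K$ with $w^2\in K$ and $w_\vl\in K_\vl\theta$ for all $\vl$. It acts on
$$ X_K=G(F)\backslash D\times G(\A_\fin)/K=G^+(F)\backslash D\times G^+(\A_\fin)/K $$
and commutes with $\BT$. We shall compute
$$ \mathcal L(w):=\sum_i(-1)^i\,\Tr\big(w\,\big|\,H^i(X_K,V)_\vm\big). $$

\subsection{Fixed Points}

An element $\gamma=b\theta\in G(F)\theta$ determines, up to a scalar, the bilinear form $\beta$ with matrix $b^{-1}$. Suppose that $\gamma$ has $2$-power order. Its centralizer $G_\gamma$ is the group of similitudes of $\beta$ modulo scalars. Over $\bar F$, the isometry group of $\beta$ is a product of an orthogonal group, a symplectic group and general linear groups. So if $H$ is the identity component of $G_\gamma$, then $\iota_\gamma:=[G_\gamma(F):H(F)]\leq2$. Put
$$ \Omega_\gamma:=\{xK\in G(\A_\fin)/K: x^{-1}\gamma x\in wK\}=\Omega_\gamma^{(2)}\times\Omega_{\gamma,(2)}. $$
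This is the fixed set of the permutation $xK\mapsto\gamma xw^{-1}K$, which has $2$-power order and preserves the kernels of the operators in $\BT$. Restriction of these kernels to $\Omega_\gamma\times\Omega_\gamma$ therefore respects composition modulo $2$. This is the Brauer homomorphism of \cite{TV}.

Let $K^+=K\cup wK$. Shrinking $K$ only above $2$, choose an open normal subgroup $K'$ of $K^+$ such that $K'_2$ is a torsion-free pro-$2$ group. For $x\in H(F_{(2)})\backslash\Omega_{\gamma,(2)}$, let $U$ and $U'$ be the intersections of $H(F_{(2)})$ with $xK_2x^{-1}$ and $xK_2'x^{-1}$. Define
$$ Y_{\gamma,x}:=H(F)\backslash\big(D^\gamma\times\Omega_\gamma^{(2)}\times H(F_{(2)})/U'\big). $$
The restricted kernels give an action of $\BT$ on $H^*(Y_{\gamma,x},\kappa)$ which commutes with $U/U'$. For $s$ of odd order and a local system $M$ killed by $2$ we write
$$ \chi_\vm(s,Y,M):=\sum_i(-1)^i\,\tr\big(s\,\big|\,H^i(Y,M)_\vm\big),\qquad\chi_\vm(s,Y):=\chi_\vm(s,Y,\kappa). $$

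\begin{proposition}\label{LLF}
We have
\begin{equation}\label{eqLLF}
\mathcal L(w)=\sum_\gamma\sum_x\frac1{\iota_\gamma[U:U']}\sum_{\substack{s\in U/U'\\ \text{of odd order}}}\Tr(\gamma\tilde s\,|\,V)\,\chi_\vm(s,Y_{\gamma,x}).
\end{equation}
Here $\gamma$ runs over the $G(F)$-conjugacy classes of elements of $2$-power order in $G(F)\theta$ with $\Omega_\gamma\neq\emptyset$, and $\tilde s\in U$ is a lift of $s$ of odd order. The sum is finite.
\end{proposition}

\subsection{Traces and Tate Cohomology}

Let $u$ act on a torsion-free $R$-module $M$ with $2$-power order. For a root of unity $\zeta$ of $2$-power order put
$$ \Phi_\zeta M:=\ker(u-\zeta)\big/(u+\zeta)\ker(u^2-\zeta^2). $$
This is an additive functor whose values are killed by $2$. It commutes with products, and it vanishes on modules induced from the index two subgroup $\langle u^2\rangle$.

\begin{lemma}\label{Herb}
If $M$ is free of finite rank and $s$ has odd order and commutes with $u$, then
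$$ \Tr(us|M)=e^{-1}\sum_\zeta\zeta\,\tr(s|\Phi_\zeta M). $$
\end{lemma}
\begin{proof}
Splitting $M$ into eigenspaces of $s$, we may assume $s=1$. The modules $\Phi_\zeta M$ and $\Phi_{-\zeta}M$ are the two Tate cohomology groups of the involution $u/\zeta$ of $\ker(u^2-\zeta^2)$. By the Herbrand quotient, the difference of their lengths is $e$ times the difference of the multiplicities of the eigenvalues $\zeta$ and $-\zeta$. Now sum over the pairs $\pm\zeta$.
\end{proof}

Let $Y=X_{K'}$, which is a manifold since $G(F)$ acts freely. Choose an $R$-lattice $V_R\subset V$ stable under $K_2^+$. It defines a $K^+/K'$-equivariant local system $\mathcal V$ on $Y$. Its singular cochains are the left $G^+(F)$-invariant $V_R$-valued functions $c(\sigma,x)$, for $\sigma$ a simplex in $D$, which satisfy $c(\sigma,xk)=k_2^{-1}c(\sigma,x)$ for $k\in K'$. An element $g\in K^+$ acts by $(gc)(\sigma,x)=g_2c(\sigma,xg)$. This action commutes with $\BT$.

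Let $u\in wK/K'$ have $2$-power order. A point $(y,xK')$ of $Y$ is fixed by $u$ if and only if some $\gamma\in G(F)\theta$ satisfies $\gamma y=y$ and $x^{-1}\gamma x\in uK'$. By freeness, $\gamma$ is unique and has $2$-power order. Hence
\begin{equation}\label{Fix}
Z:=\bigsqcup_uY^u=\bigsqcup_\gamma G_\gamma(F)\backslash\big(D^\gamma\times\{xK':xK\in\Omega_\gamma\}\big),
\end{equation}
and $u$ acts on the fibre of $\mathcal V$ at such a point by $x_2^{-1}\gamma x_2$.

\begin{lemma}\label{Smith}
If $s\in K/K'$ has odd order and commutes with $u$, then
$$ \sum_i(-1)^i\,\Tr\big(us\,\big|\,H^i(Y,\mathcal V)_\vm[1/2]\big)=e^{-1}\sum_\zeta\zeta\,\chi_\vm(s,Y^u,\Phi_\zeta\mathcal V), $$
where $\BT$ acts on the right hand side by the restricted kernels.
\end{lemma}
\begin{proof}
Let $C$ be the singular cochain complex. A non-trivial $u$-orbit of simplices contributes an induced module to $C$, so $\Phi_\zeta C=C^*(Y^u,\Phi_\zeta\mathcal V)$.

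To identify the Hecke action, let $uc=\zeta c$ and let $(\sigma,x)$ be a fixed simplex. Represent $u$ by $x^{-1}\gamma x$. A Hecke operator sums the values $c(\sigma,xh)$ over a set of cosets $h$ which is stable under conjugation by $u$, and
$$ u_2\,c(\sigma,xu^{-1}hu)=\zeta\,c(\sigma,xh). $$
On a non-trivial orbit of cosets, let $v$ be the sum of every second term. Then $u_2^2v=\zeta^2v$, and the orbit contributes $v+\zeta^{-1}u_2v$, which is zero in $\Phi_\zeta V_R$. So only the fixed cosets contribute.

The Borel--Serre compactification of $Y$ has a finite equivariant triangulation \cite{BS,Il}. Hence $C$ is equivariantly homotopy equivalent to a bounded complex $Q$ of finite free $R$-modules. Choose $t\in\BT\setminus\vm$ lying in all the other maximal ideals in the supports of $H^*(C)$ and of the $H^*(\Phi_\zeta C)$. Transport $t$ to an equivariant endomorphism of $Q$. The limit of $t^{j!}$ is an idempotent. Its image $Q_0$ is an equivariant direct summand of $Q$ with
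$$ H^*(Q_0)=H^*(C)_\vm,\qquad H^*(\Phi_\zeta Q_0)=H^*(\Phi_\zeta C)_\vm. $$
Apply Lemma \ref{Herb} to each term of $Q_0$ and take the alternating sum.
\end{proof}

\subsection{Proof of the Formula}

\begin{proof}[Proof of Proposition \ref{LLF}]
The number $\mathcal L(w)$ is the average over $g\in wK/K'$ of the alternating trace of $g$ on $H^*(Y,\mathcal V)_\vm[1/2]$. Write $g=us$ as the product of its $2$-part and its odd part, and apply Lemma \ref{Smith}. In a Brauer trace of $s$ on $Z$, the pieces $Y^u$ which are moved by $s$ contribute zero. Therefore
$$ \mathcal L(w)=\frac1{[K:K']}\sum_{\substack{s\in K/K'\\ \text{of odd order}}}e^{-1}\sum_\zeta\zeta\,\chi_\vm(s,Z,\Phi_\zeta\mathcal V). $$

In \eqref{Fix} we replace $G_\gamma(F)$ by $H(F)$. This multiplies the term of $\gamma$ by $\iota_\gamma$: with coefficients killed by $2$, the cochain complex of a double cover is an extension of that of the base by itself, compatibly with $\BT$ and $K/K'$. The resulting $K/K'$-space is the disjoint union over $x$ of the spaces induced from the $U/U'$-spaces $Y_{\gamma,x}$. By the formula for induced characters, the average over $K/K'$ becomes an average over $U/U'$.

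On $Y_{\gamma,x}$ the local system is attached to the $U$-module $\Phi_\zeta(xV_R)$, formed with respect to $\gamma$. The normal pro-$2$ subgroup $U'$ acts trivially on its composition factors, and $\BT$ preserves the corresponding filtration. So
$$ \chi_\vm(s,Y_{\gamma,x},\Phi_\zeta\mathcal V)=\tr\big(\tilde s\,|\,\Phi_\zeta(xV_R)\big)\,\chi_\vm(s,Y_{\gamma,x}). $$
Summing over $\zeta$ by Lemma \ref{Herb} gives \eqref{eqLLF}. The sum is finite because $Z$ has finitely many components.
\end{proof}

\section{Computation of Spectral Side}

Let $\eta_r\in\GL_r$ be antidiagonal with alternating entries $\pm1$. For a generic representation $\sigma$ of $\GL_r(F_v)$, the formula
$$ (AW)(g):=W(\eta_rg^{-t}) $$
maps the Whittaker model of $\sigma$ to that of its dual. Let $\sigma'$ be a generic representation of $\GL_{r-1}(F_v)$, and suppose that both central characters are trivial on $-1$. Let $\Psi(W,W')$ be the value at $1/2$ of the Rankin--Selberg integral divided by the $L$-factor. The local functional equation reads
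\begin{equation}\label{FE}
\Psi(AW,AW')=\ve\left(\tfrac12,\sigma\times\sigma'\right)\Psi(W,W').
\end{equation}

If $\pi_v$ is self-dual with trivial central character, then $A$ is an involution of $\pi_v$. Neither $A$ nor $\ve(1/2,\pi_v)$ then depends on the additive character. Since $\eta_{2n}$ is rational, $\theta$ acts on a self-dual cuspidal representation of $G(\A_F)$ by the tensor product of the local operators $A$.

\subsection{Non-Archimedean Places}

The next lemma is due to Dalal--Gerbelli-Gauthier \cite{DG}. We include a proof to fix the normalization.

\begin{lemma}\label{NArch}
Let $\pi_\vp$ be a generic self-dual representation of $G(F_\vp)$ of conductor $\vp^c$. The trace of $\pi_\vp(J_\vp)A$ on the $K_0(\vp^m)$-fixed vectors is $\binom{j+n-1}{n-1}\ve(1/2,\pi_\vp)$ if $m-c=2j$ with $j\in\Z_{\geq0}$, and is zero otherwise.
\end{lemma}
\begin{proof}
Take an unramified additive character. Let $W_X$ be the normalized spherical Whittaker function on $\GL_{2n-1}$ with Satake parameter $X=(X_1,\dots,X_{2n-1})$. By \cite{JPSS,Re}, the map $W\mapsto\Psi(W,W_X)$ identifies the fixed vectors with the symmetric polynomials $f(X)$ of degree at most $m-c$ in each variable.

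Translation by $J_\vp$ multiplies $\Psi$ by $(\prod X_i)^m$, and the epsilon factor in \eqref{FE} is $\ve(1/2,\pi_\vp)^{2n-1}(\prod X_i)^c$. So our operator becomes
$$ f(X)\longmapsto\ve\left(\tfrac12,\pi_\vp\right)\Big(\prod X_i\Big)^{m-c}f(X^{-1}). $$
Up to the scalar, this permutes the monomial symmetric functions. The fixed ones correspond to the partitions with $\lambda_i+\lambda_{2n-i}=m-c$. These exist only if $m-c=2j$, and then there are $\binom{j+n-1}{n-1}$ of them.
\end{proof}

\subsection{Archimedean Places}

\begin{lemma}\label{Arch}
Let $\pi=D_{a_1}\times\dots\times D_{a_n}$. The alternating trace of $\theta$ on $H^*(\mathfrak g,\mathrm{PO}(2n);\pi\otimes V_v)$ is $2^{n-1}\ve(1/2,\pi)$.
\end{lemma}
\begin{proof}
The involution $A$ commutes with $\mathrm O(2n)$. It therefore acts by a sign $\alpha(\pi)$ on the minimal $\mathrm O(2n)$-type, which has multiplicity one.

Let $\mathfrak g=\mathfrak k\oplus\mathfrak s$ be the Cartan decomposition. The cohomology equals $\mathrm{Hom}_{\mathrm O(2n)}(\wedge^*\mathfrak s\otimes V_v^\vee,\pi)$ and has dimension $2^{n-1}$ \cite[Lemme 3.14]{Cl}. By \cite{VZ}, these homomorphisms take values in the minimal type. Moreover, the highest weight vectors of that type in $\wedge^*\mathfrak s\otimes V_v^\vee$ lie in $\wedge^*\mathfrak s\otimes v_0$, where $v_0$ is a highest weight vector for a $\theta$-stable Borel subgroup. Since $\theta=-1$ on $\mathfrak s$ and $\theta v_0=v_0$, the action of $\theta$ in degree $i$ is the scalar $(-1)^i\alpha(\pi)$. It remains to show that $\alpha(\pi)=\ve(1/2,\pi)$.

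If $n=1$, then $A=\pi(\eta_2)$ is a rotation by a right angle. So $\alpha(\pi)=\sqrt{-1}^{\,a_1+1}=\ve(1/2,D_{a_1})$.

If $n>1$, choose even integers $b_j$ with $a_j>b_j>a_{j+1}$, and put
$$ \sigma=D_{b_1}\times\dots\times D_{b_{n-1}}\times\mathrm{sgn}^{n-1},\qquad\pi'=D_{a_2}\times\dots\times D_{a_n}. $$
Both are self-dual, tempered and cohomological, with trivial central character. The highest weights of the coefficient systems interlace for each of the pairs $(\pi,\sigma)$ and $(\sigma,\pi')$. For such a pair, Sun \cite{Su} proves that $\Psi$ is non-zero on the product of the minimal types. Thus \eqref{FE} gives
$$ \alpha(\pi)\alpha(\sigma)=\ve\left(\tfrac12,\pi\times\sigma\right),\qquad\alpha(\sigma)\alpha(\pi')=\ve\left(\tfrac12,\pi'\times\sigma\right). $$
Since $a_1>b_j$ and $a_1$ is odd, $\ve(1/2,D_{a_1}\times D_{b_j})=(-1)^{a_1+1}=1$. Hence
$$ \alpha(\pi)/\alpha(\pi')=\ve\left(\tfrac12,D_{a_1}\times\sigma\right)=\ve\left(\tfrac12,D_{a_1}\right), $$
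and we conclude by induction.
\end{proof}

\subsection{Global Computation}

Let $d_n$ be the $n$-fold divisor function on ideals.

\begin{proposition}\label{Spec}
(1) If $\rb$ is irreducible, then
$$ \mathcal L(w_\vN)=2^{(n-1)d}\sum_{\vd^2\mid\vN}d_n(\vd)\,B(\vec a,\vN\vd^{-2};\rb). $$
(2) If $n=1$ and $\vN$ is not a square, the same holds for every $\rb$ after adding to the right hand side the number $\delta$ of Theorem \ref{MainHilb}.
\end{proposition}
\begin{proof}
Non-self-dual cuspidal representations are exchanged in pairs by $\theta$ and contribute nothing. By multiplicity one and Lemmas \ref{NArch} and \ref{Arch}, the cuspidal cohomology contributes the displayed sum.

(1) By Franke \cite{Fr}, every other Hecke eigensystem in $H^*(X_K,V)$ is induced from regular algebraic cuspidal representations of a proper Levi subgroup. By \cite{HLTT} it has a reducible Galois representation; compare the proof of \cite[Theorem 2.4.10]{ACC}. It therefore disappears after localization at $\vm$.

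(2) Here $\theta$ is conjugation by $\eta_2$, so $w_\vN$ acts as $(-1)^{\sum(k_v-1)}$ times $J\eta_2\in G(\A_\fin)$. Consider the alternating sum of the non-cuspidal cohomology as a virtual $G(\A_\fin)$-module. By \cite{Ha,Fr}, it is a combination of full principal series, together with one copy of $\nu\circ\det$ for each Hecke character with $\nu^2=1$ when all $k_v=1$.

At a prime of odd exponent in $\vN$, the coset $J_\vp\eta_2K_\vp$ consists of elliptic elements, on which principal series characters vanish. The characters $\nu\circ\det$ contribute the sum of $\nu(\vN)$ over the characters $\nu$ of $\Cl_+(F)/\Cl_+(F)^2$, all in the class $1\oplus1$. This sum is $\delta$.
\end{proof}

\section{Computation of Fixed Point Side}

\subsection{Exact Cancellation}

We return to a general $w$. The valuations of the determinant of $w\theta$ are defined modulo $2$. Let $S_w$ be the set of primes where this valuation is odd. For $w=w_\vN$ it is the set of primes of odd exponent in $\vN$.

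Let $\gamma=b\theta$ occur in \eqref{eqLLF}, with bilinear form $\beta$. Then $\det\beta$ has odd valuation exactly on $S_w$. The matrix $\sigma=bb^{-t}$ is an isometry of $\beta$ with $\beta(y,\sigma z)=\beta(z,y)$. It represents $\gamma^2$, and the only scalar isometries are $\pm1$. So $\sigma^{2^r}=1$ for some $r\geq2$.

Decompose $F^{2n}=M_+\perp M'$, where $M_+=\ker(1-\sigma)$ and $M'=\mathrm{im}(1-\sigma)$. On $M_+$ the form is symmetric. On $M'$ the form $\beta(y,(1-\sigma)z)$ is alternating and non-degenerate. Hence both spaces have even dimension, and
\begin{equation}\label{Disc}
\det\beta\equiv\pm\,\mathrm{disc}(M_+)\cdot\det(1-\sigma|M')\pmod{(F^\times)^2}.
\end{equation}
Here $\mathrm{disc}$ is the signed discriminant. The last factor is a unit at all odd primes.

\begin{lemma}\label{NoNb}
The operator $T_{\vl,n}\in\BT$ acts by zero on $H^*(Y_{\gamma,x},\kappa)$ in each of the following cases:
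\begin{itemize}
\item[(a)] $\mathrm{disc}(M_+)$ is not a square in $F_\vl$;
\item[(b)] $\sigma$ has an eigenvalue $\zeta\neq\pm1$ of odd multiplicity, and the norm $q$ of $\vl$ is $\equiv-1\pmod{2^r}$.
\end{itemize}
\end{lemma}
\begin{proof}
The $\vl$-component of $\Omega_\gamma$ consists of the homothety classes of lattices $L$ on which a multiple of $\beta$ is unimodular. Such lattices are $\sigma$-stable. If the restricted kernel of $T_{\vl,n}$ is non-zero, there are two of them with $L\supset L'\supset\varpi L$ and $[L:L']=q^n$.

Scale $\beta$ to be unimodular on $L$. Comparing determinants, we see that $\varpi^{-1}\beta$ is unimodular on $L'$. So $L'/\varpi L$ is a $\sigma$-stable totally isotropic subspace of $L/\varpi L$ of half the dimension.

As $\vl$ is odd, $\sigma$ acts semisimply on $L/\varpi L$. The subspace therefore meets each orthogonal summand defined by eigenvalues of $\sigma$ in half its dimension. In case (a), the summand for the eigenvalue $1$ is a non-split quadratic space. In case (b), the summand for $\zeta^{\pm1}$ is a vector space of odd dimension over $\BF_q[\sigma]=\BF_{q^2}$. Both cases give a contradiction.
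\end{proof}

For a self-dual representation in characteristic $2$ with trivial determinant, the traces of $\wedge^i$ and $\wedge^{2n-i}$ cancel in $\det(1-\rb)$ for $i\neq n$. Thus
\begin{equation}\label{Middle}
T_{\vl,n}\equiv\det\big(1-\rb(\Frob_\vl)\big)\pmod\vm.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainEq}]
(1) We claim that $\mathcal L(w)=0$ whenever $S_w\neq\emptyset$. Let $\gamma$ occur in \eqref{eqLLF}. By \eqref{Disc}, one of $\mathrm{disc}(M_+)$ and $\det(1-\sigma|M')$ is not a square. In the second case some eigenvalue on $M'$ has odd multiplicity. It is not $-1$, because the other eigenvalues come in inverse pairs and $\dim M'$ is even.

So Lemma \ref{NoNb} applies to all $\vl$ with a prescribed Frobenius in an abelian $2$-extension of $F$. In case (a) the extension is quadratic. In case (b) it is $F(\mu_{2^r})$, and the prescribed Frobenius is complex conjugation.

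The image of $\rb$ has no non-trivial quotient of $2$-power order. Hence this extension is linearly disjoint from the field cut out by $\rb$. By Chebotarev's theorem we may also require that $\rb(\Frob_\vl)$ has no eigenvalue $1$. Then $T_{\vl,n}\notin\vm$ by \eqref{Middle}, so $H^*(Y_{\gamma,x},\kappa)_\vm=0$. Every term of \eqref{eqLLF} vanishes, which proves the claim. Proposition \ref{Spec} and induction on $\vN$ now give $B(\vec a,\vN;\rb)=0$.

(2) By Proposition \ref{Spec}, $\mathcal L(w_{\vN\vd^{-2}})\neq0$ for some $\vd$. Hence $H^*(Y_{\gamma,x},\kappa)_\vm\neq0$ for some $\gamma$ and $x$ at that level. By \eqref{Disc}, the field $E=F(\sqrt{\mathrm{disc}(M_+)})$ is quadratic and has the stated ramification. By Lemma \ref{NoNb} (a), $T_{\vl,n}\in\vm$ for every $\vl$ inert in $E$. We conclude by \eqref{Middle} and Chebotarev's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Patterns}]
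By Dickson's classification the image of $\rb$ is $\mathrm{SL}_2(\BF_q)$ with $q\geq4$, so the claim above applies. Let $S$ be a non-empty subset of $\{\vp_1,\dots,\vp_t\}$. Let $w$ be the product of the central element $\eta_2^{-1}\theta$ and the Atkin--Lehner elements $J_\vp\eta_2$ for $\vp\in S$. Then $S_w=S$, so $\mathcal L(w)=0$.

Let $b(\vN')$ be the sum of $\prod_{\vp\in S}\ve(1/2,\pi_\vp)$ over the forms of conductor $\vN'$ in the class of $\rb$. By Lemma \ref{NArch}, $\pm\mathcal L(w)$ is $b(\vN)$ plus a combination of the $b(\vN')$, for proper divisors $\vN'$ with odd exponents on $S$. By induction $b(\vN)=0$. Fourier inversion on $\{\pm1\}^t$ finishes the proof.
\end{proof}

\subsection{Orthogonal Terms}

In this subsection $n\geq2$. We call an element of $G\theta$ symmetric or alternating if its bilinear form is.

\begin{lemma}\label{Char}
Let $g\in G(\C)\theta$ have finite order. If $g$ is symmetric, then $\Tr(g|V_v)$ is the factor of $\Delta(\vec a)$ at $v$. If $g$ is neither symmetric nor alternating, then $\Tr(g|V_v)\ll_g a_{v,1}^{(n-1)^2}$.
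\end{lemma}
\begin{proof}
Conjugate $g$ to $t\theta$, with $t\in\SO_{2n}(\C)$ having eigenvalues $t_j^{\pm1}$. The twisted Weyl character formula \cite{Ja} gives, in our normalization,
$$ \Tr(t\theta|V_v)=\frac{\det\big(t_j^{a_{v,i}}+t_j^{-a_{v,i}}\big)}{\det\big(t_j^{2n+1-2i}+t_j^{-(2n+1-2i)}\big)}. $$
Letting $t\to1$ proves the first assertion.

Up to sign, the quotient is the character of $\SO_{2n+1}$ with infinitesimal character $(a_{v,i}/2)$, at the element with eigenvalues $-t_j^{\pm2}$ and $1$. By the Weyl formula at singular elements (as in \cite{CC}), it is $O(a_{v,1}^h)$, where $h$ is the number of positive roots of the centralizer. The centralizer has type $\SO_{2p+1}\times\SO_{2p'}\times\prod\GL_{n_i}$ with $p+p'+\sum n_i=n$. The cases $p=n$ and $p'=n$ are the alternating and symmetric ones. In all other cases
$$ h=p^2+p'(p'-1)+\sum_i\binom{n_i}2\leq(n-1)^2. $$
\end{proof}

\begin{lemma}\label{Pos}
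If $\gamma$ is symmetric, then $\chi_\vm(1,Y_{\gamma,x})\geq0$.
\end{lemma}
\begin{proof}
Choose a decreasing sequence of open normal subgroups $U_j\subset U'$ with trivial intersection. Let $Y_j\to Y_{\gamma,x}$ be the corresponding covers. As $U'/U_j$ is a $2$-group, its regular representation over $\kappa$ has only trivial composition factors. So
$$ \chi_\vm(1,Y_j)=[U':U_j]\,\chi_\vm(1,Y_{\gamma,x}). $$

Choose $t\in\BT$ isolating $\vm$ in $H^*(Y_j,\kappa)$. Its restricted kernel has values in $R$, so it acts on cochains with coefficients in $R$. As in Lemma \ref{Smith}, we obtain a direct summand of a finite free complex computing $H^*(Y_j,R)$ whose Euler characteristic is $\chi_\vm(1,Y_j)$. Therefore
$$ \chi_\vm(1,Y_{\gamma,x})\geq-\sum_{i\text{ odd}}\frac{b_i(Y_j)}{[U':U_j]}, $$
where $b_i$ is the rational Betti number.

By L\"uck's approximation theorem \cite{Lu}, each quotient tends to the $i$-th $L^2$-Betti number of $Y_{\gamma,x}$. For a lattice in a semisimple Lie group these numbers vanish, except in the middle degree in the equal rank case \cite{Lu,Ga}. Here the group is locally $\prod_v\SO(p_v,q_v)$ with $p_v+q_v=2n$. Equal rank forces all $p_v$ and $q_v$ to be even, and then the middle degree $\sum p_vq_v/2$ is even. So the right hand side tends to $0$.
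\end{proof}

\begin{proof}[Proof of Theorem \ref{MainOrth}]
In \eqref{eqLLF} for $w=w_\vN$, only the factors $\Tr(\gamma\tilde s|V)$ depend on the weight. No $\gamma$ is alternating, because $\det\beta$ is not a square. If $\gamma\tilde s$ becomes symmetric or alternating under an embedding $v$, then its square is trivial there, so $v(\tilde s)=1$.

The factor of $\Delta(\vec a)$ at $v$ is $\asymp a_{v,1}^{n(n-1)}$. By Lemma \ref{Char}, every term is thus $O(\Delta(\vec a)/\min_va_{v,1})$, except for those with $\gamma$ symmetric and $s=1$. In these terms $\Tr(\gamma|V)=\Delta(\vec a)$. The same holds at each level $\vN\vd^{-2}$, and inverting Proposition \ref{Spec} gives the asymptotic formula.

For square-free $\vN$ no inversion is needed, and
\begin{equation}\label{Mass}
\mu(\vN,\rb)=2^{-(n-1)d}\sum_{\gamma\text{ symmetric}}\ \sum_x\frac{\chi_\vm(1,Y_{\gamma,x})}{\iota_\gamma[U:U']}.
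\end{equation}
Every term is non-negative by Lemma \ref{Pos}. If $\beta$ is totally definite, then $Y_{\gamma,x}$ is finite and $\chi_\vm(1,Y_{\gamma,x})=\dim H^0(Y_{\gamma,x},\kappa)_\vm$. This proves the last assertion.
\end{proof}

\begin{remark}
Any integral symmetric bilinear lattice of rank $2n$ with discriminant module $\vo/\vN$ gives a term of \eqref{Mass}. Indeed, if $b$ is the matrix of its form, then local Jordan splittings show that $\Omega_{b\theta}\neq\emptyset$.
\end{remark}

\subsection{The Case of Hilbert Newforms}

\begin{proof}[Proof of Theorem \ref{MainHilb}]
By Proposition \ref{Spec} (2), it suffices to evaluate \eqref{eqLLF} for $n=1$ and $w=w_\vN$. By \eqref{Disc} and the hypothesis on $\vN$ we have $M_+\neq0$, so every $\gamma$ is symmetric.

Multiplying by the central element $\eta_2^{-1}\theta$, we regard $\gamma$ as an involution in $\PGL_2(F)$ and $w$ as the usual Fricke element. The class of $\gamma$ is determined by the quadratic field $E=F(\gamma)$. We have $H=E^\times/F^\times$ and $\iota_\gamma=2$.

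Suppose that $r\geq1$ real places split in $E$. Then $Y_{\gamma,x}$ is a union of $r$-dimensional tori, on which $s$ and the Hecke operators act through translations. Its cohomology is $H^0\otimes\wedge^*\kappa^r$, so $\chi_\vm=0$. We may therefore assume that $E$ is CM.

Let $\vp^m\parallel\vN$ with $m\geq0$. Cosets of $K_\vp$ are ordered pairs of vertices at distance $m$ in the tree of $\PGL_2(F_\vp)$. Those in $\Omega_\gamma$ are the pairs $(y,\gamma y)$. The $H(F_\vp)$-orbits of vertices $y$ correspond, through multiplier rings, to the orders $\vO_\vp\subset E_\vp$, and the stabilizer of $y$ is the image of $\vO_\vp^\times$. The distance from $y$ to $\gamma y$ is the valuation of the norm of a generator of the trace zero part of $\vO_\vp$. For odd $\vp$ this distance determines $\vO_\vp$. So the pairs $(\gamma,x)$ correspond bijectively to the orders $\vO\in\mathcal R(\vN)$.

Now $Y_{\gamma,x}$ is the finite abelian group $H(F)\backslash H(\A_\fin)/U'\prod_{\vp\nmid2}\vO_\vp^\times$. On the reduction of a character $\chi$, the restricted operator $T_{\vl,1}$ has eigenvalue $\chi(\mathfrak L)+\chi(\bar{\mathfrak L})$ if $\vl=\mathfrak L\bar{\mathfrak L}$, and $0$ if $\vl$ is inert. This is $\Tr\,\rb_\chi(\Frob_\vl)$. Consequently, for $s\in C$,
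$$ \chi_\vm(s,Y_{\gamma,x})=\sum_{\rb_\chi\simeq\rb}\chi(s),\qquad\Tr(\gamma s|V)=\prod_{v\mid\infty}\sum_{|j|<k_v}(-1)^{k_v-1-j}v(s/\bar s)^j, $$
where $\chi$ runs over the characters of $Y_{\gamma,x}$.

Write $U=\bar C\times\bar P$, where $\bar C$ and $\bar P$ are the images of $C$ and $P$. The only involution in $H(F)$ is $\gamma$. It is not in the image of $\vO_\vp^\times$ when $\vp$ has odd exponent in $\vN$. Hence $\bar P/U'$ injects into $Y_{\gamma,x}$. Among the characters with a given reduction, the proportion trivial on $\bar P$ is therefore $1/[\bar P:U']$, and all of them agree on $\bar C$. Since $[U:U']=|\bar C|\,[\bar P:U']$, the term of $(\gamma,x)$ in \eqref{eqLLF} equals
$$ \frac12\sum_{\chi\in X(\vO),\ \rb_\chi\simeq\rb}m_{\vec k}(\vO,\chi). $$
\end{proof}

\section{Concrete Examples}

\subsection{The Case Over $\Q$}

The set $\mathcal R(N)$ consists of the order of discriminant $-4N$ and, if $N\equiv3\pmod4$, the order of discriminant $-N$. For both orders, $X(\vO)$ is the character group of the ring class group $\Cl(-4N)$.

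We have $m_k=1$, except for the order of discriminant $-N$ with $N\equiv3\pmod8$, where $|C|=3$. On cube roots of unity $z$, the sum $\sum_{|j|<k}(-1)^{k-1-j}z^j$ equals $z-1+z^{-1}$ if $k\equiv2\pmod3$, and equals $1$ otherwise. Thus Theorem \ref{MainHilb} becomes
\begin{equation}\label{OverQ}
\sum_{f^2\mid N}B(2k-1,N/f^2;\rb)=\sum_{\chi\in\widehat{\Cl(-4N)},\ \rb_\chi\simeq\rb}\frac{1+m(\chi)}2-\delta,
\end{equation}
where $m(\chi)=0$ if $N\not\equiv3\pmod4$, $m(\chi)=1$ if $N\equiv7\pmod8$, and $m(\chi)$ is given for $N\equiv3\pmod 8$ by
$$ \begin{array}{c|cc} & \chi\text{ unramified at }2 & \chi\text{ ramified at }2\\ \hline k\not\equiv2\pmod 3 & 1 & 0\\ k\equiv2\pmod 3 & -1 & 1\end{array} $$

\begin{proof}[Proof of Corollary \ref{MainQ}]
We must show that $B(2k-1,N;\rb)\geq0$ for all $\rb$. First ignore $\delta$. The weights in \eqref{OverQ} are non-negative. M\"obius inversion at an odd prime only discards the characters which come from a smaller conductor. The same is true at $2$ if $8\mid N$, and there is nothing to invert at $2$ if $4\nmid N$.

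There remains the case $N=4N'$ with $N'$ odd. The map $\Cl(-16N')\to\Cl(-4N')$ has kernel of order $2$, so each mod $2$ character has twice as many lifts to the first group as to the second. After inversion at $2$, a character of $\Cl(-4N')$ therefore has weight $1-(1+m(\chi))/2\geq0$.

Finally, $\delta=1$ survives inversion only when $N$ is square-free, $k=1$ and $\rb=1\oplus1$. If $N\equiv3\pmod4$, the trivial character has weight $1$. Otherwise $|\Cl(-4N)|$ is even by genus theory, and the characters of order at most $2$ have total weight at least $1$.
\end{proof}

For example, let $M\equiv7\pmod8$ be square-free. Then $B(2k-1,M^3;\rb)$ is the number of ring class characters $\chi$ of $\Q(\sqrt{-M})$ of conductor exactly $M$ with $\rb_\chi\simeq\rb$. There are $\varphi(M)h(-M)$ characters of this conductor, which is the total bias found in \cite{PQ,LPW}.

As a further check, sum \eqref{OverQ} over $\rb$ for $N=27$ and $N=3$, and subtract. The total bias at level $27$ comes out as $2$ if $k\equiv2\pmod3$ and $1$ otherwise, in agreement with \cite{LPW}.

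\subsection{The Case Over $\Q(\sqrt5)$}\label{Sq5}

Let $F=\Q(\sqrt5)$ and $\vec k=(3,3)$. Let $\vN=(\nu)$ be an odd prime, with $\nu$ totally positive, such that $2$ is inert in $E=F(\sqrt{-\nu})$. One example is $\nu=(5+\sqrt5)/2$, for which $E=\Q(\zeta_5)$. Every prime in the same ray class modulo $8\infty$ is another.

Totally positive units of $F$ are squares, so $\mathcal R(\vN)=\{\vo_E,\ \vo+2\vo_E\}$. The two orders have the same group $X(\vO)$, and $m_{\vec k}=1$ for the second one. For the first, $z=s/\bar s$ runs over the fifth roots of unity, and the two embeddings give $z$ and $z^{\pm2}$. The product in the definition of $m_{\vec k}$ equals $1$ at $z=1$. At the other four roots it equals
$$ 4(z+z^{-1})(z^2+z^{-2})=-4. $$
So $m_{\vec k}(\vo_E,\chi)=-3$ if $\chi$ is unramified at $2$, and $m_{\vec k}(\vo_E,\chi)=1$ otherwise. Theorem \ref{MainHilb} gives
$$ B\big((5,5),\vN;\rb\big)=\#\{\chi\text{ ramified at }2:\rb_\chi\simeq\rb\}-\#\{\chi\text{ unramified}:\rb_\chi\simeq\rb\}. $$

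A ramified $\chi$ has order $5$ on inertia, so no class contains characters of both kinds. The bias is therefore negative in the class of every character of $\Cl(E)$. In particular, the analogue of Corollary \ref{MainQ} fails in weight $(6,6)$ for infinitely many prime levels.

\end{document}
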